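\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}_8}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Ree}{\mathsf{Ree}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RRR}{\mathcal{R}(3)}
\newcommand{\Rq}{\mathcal{R}(q)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Embeddings of Ree unitals and the theorem of Desargues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ree unital, Ree group, projective embedding, Desargues configuration}
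\subjclass[2020]{51E20, 05B05}

\begin{document}

\begin{abstract}
We give a short proof of Nagy's theorem that the only Ree unital embeddable in a projective plane over a field is $\mathcal{R}(3)$, and that its embedding is essentially the known one in $\mathsf{PG}(2,8)$. Nonexistence for $q>3$ follows from two applications of Desargues' theorem and a count of involutions in $\mathsf{PSL}(2,q)$. The proof needs no classification of maximal subgroups, and it also excludes planes over skew fields.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{unital} of order $q$ is a $2$-$(q^3+1,q+1,1)$ design. An \textit{embedding} of an incidence structure in a projective plane $\Pi$ is an injective map $\varphi$ that sends points to points and blocks to lines, and preserves both incidence and non-incidence. It is \textit{admissible} if every automorphism $\alpha$ of the structure satisfies $\varphi\alpha=\beta\varphi$ for some collineation $\beta$ of $\Pi$.

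For $q=3^{2n+1}$, $n\geq 0$, the Ree group $\Ree(q)={}^2G_2(q)$ permutes its $q^3+1$ Sylow $3$-subgroups $2$-transitively. These are the points of L\"uneburg's \textit{Ree unital} $\Rq$, whose blocks are the fixed point sets of the involutions \cite{Lu}. We use the same letter for an involution and for its block.

Admissible embeddings of $\Rq$ were ruled out by L\"uneburg \cite{Lu} for planes of order $q^2$, and by Montinaro \cite{Mo} for planes of order at most $q^4$ when $q>3$. The unital $\RRR$ was studied by Brouwer \cite{Br} and Gr\"uning \cite{Gr}; the latter, following an idea of Piper, embedded it in $\PG(2,8)$. Nagy \cite{Na} determined all embeddings of Ree unitals in planes over fields, without assuming admissibility. We give simpler proofs of his two theorems. The first one describes the case $q=3$.

\begin{theorem}\label{thm:R3}
Let $F$ be a field. Then $\RRR$ embeds in $\PG(2,F)$ if and only if $F$ contains $\FF$. Every embedding $\varphi:\RRR\to\PG(2,F)$ has the following properties.
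\begin{enumerate}[(i)]
\item Its image lies in a subplane $\Pi_0$ of order $8$.
\item Every other embedding has the form $g\varphi\alpha$ with $g\in\PGL(3,F)$ and $\alpha\in\Aut(\RRR)$.
\item It is admissible in $\Pi_0$. It is admissible in $\PG(2,F)$ if and only if the automorphism $x\mapsto x^2$ of $\FF$ extends to an automorphism of $F$, as it does when $F$ is finite.
\end{enumerate}
\end{theorem}

In the arXiv version of \cite{Na}, admissibility is stated with no condition on $F$. For some infinite fields it holds only in the subplane, see Remark \ref{rem:field}. The second theorem is the main result of \cite{Na}, with the word ``pappian'' in the hypothesis weakened to ``desarguesian''.

\begin{theorem}\label{thm:main}
Let $q=3^{2n+1}$ with $n\geq 1$. Let $\Pi$ be a projective plane in which every embedded copy of $\RRR$ lies in a desarguesian subplane. Then $\Rq$ cannot be embedded in $\Pi$. In particular, it cannot be embedded in a plane over a field or a skew field.
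\end{theorem}

We take two ideas from Nagy: to show that the seven blocks of a Sylow $2$-subgroup become concurrent lines, and to propagate this along commuting involutions of $\PSL(2,q)$. In \cite{Na}, the concurrency is deduced from the classification of the embeddings of $\RRR$, which rests on Brouwer's count of super O'Nan configurations, a study of their stabilizers, and the solution of polynomial equations. The propagation uses Dickson's and Kleidman's subgroup classifications. Here the concurrency comes directly from two Desargues configurations, so that Theorem \ref{thm:main} no longer depends on Theorem \ref{thm:R3}. A count replaces Dickson's theorem. Kleidman's theorem is avoided by observing that the blocks in the centralizer of one involution already cover the unital.

Section \ref{sec:prelim} fixes the notation and the model of $\RRR$. Section \ref{sec:triangles} contains the two Desargues configurations. Theorems \ref{thm:R3} and \ref{thm:main} are proved in Sections \ref{sec:R3} and \ref{sec:Rq}, which can be read independently of each other.

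\section{Preliminaries}\label{sec:prelim}

We use the following basic properties of $G=\Ree(q)$, see \cite{Re,Wa,Lu}.
\begin{enumerate}[(R1)]
\item $G$ is $2$-transitive on the points of $\Rq$. A point stabilizer is the normalizer $Q\rtimes C_{q-1}$ of a Sylow $3$-subgroup $Q$, and $Q$ is regular on the other $q^3$ points.
\item Any two points are fixed by exactly one involution. Each involution $a$ fixes $q+1$ points, and $C_G(a)=\langle a\rangle\times T$ with $T\cong\PSL(2,q)$.
\item $G$ contains $\Ree(3)\cong\mathsf{P\Gamma L}(2,8)$, of order $1512$. The Sylow $2$-subgroups of both groups have order $8$.
\end{enumerate}
For standard facts on desarguesian planes and on conics we refer to \cite{HP,Hi}.

Write $\FF=\mathbb{F}_2(\gamma)$, where
\[\gamma^3=\gamma+1,\quad \gamma^4=\gamma^2+\gamma,\quad \gamma^5=\gamma^2+\gamma+1,\quad \gamma^6=\gamma^2+1.\]
The elements $z^2+z$ form the additive subgroup $\{0,\gamma,\gamma^2,\gamma^4\}$, with complement
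\[E=\{1,\gamma^3,\gamma^5,\gamma^6\}.\]
In $\Sigma=\PG(2,8)$ we use affine coordinates, and $(m)$ denotes the point of the line at infinity $\ell_\infty$ with slope $m$. Let $\K$ be the conic consisting of the parabola $y=x^2$ and the point $(\infty)$. Its nine tangents pass through the nucleus $(0)$. A point is \textit{external} if it is not in $\K\cup\{(0)\}$, and a line is \textit{external} if it misses $\K$. Substituting $x=mz$ in $x^2=mx+b$, we see that the external lines are the $28$ lines
\begin{equation}\label{eq:ext}
y=mx+b,\qquad m\neq 0,\quad b/m^2\in E.
\end{equation}
All nine points of an external line are external, and every other line has seven external points. Each external point is on one tangent, four secants and four external lines. Let $\U$ be the incidence structure of external points and external lines.

The collineations of $\Sigma$ preserving $\K$ form a group $H\cong\mathsf{P\Gamma L}(2,8)$, which acts on $\K$ as on the projective line. We identify $H$ with $\Ree(3)$. It contains the maps
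\[\tau_c:(x,y)\mapsto(x+c,y+c^2),\qquad \delta_\lambda:(x,y)\mapsto(\lambda x,\lambda^2y)\qquad(c\in\FF,\ \lambda\in\FF^*).\]
The next lemma recalls the model of Gr\"uning and Piper.

\begin{lemma}\label{lm:model}
Each external point $A$ is the centre of a unique involution $t_A\in H$, an elation whose axis is the tangent through $A$. The unital $\RRR$ is the dual of $\U$, with the block $t_A$ corresponding to $A$. The involutions of a Sylow $2$-subgroup correspond to the external points of a tangent.
\end{lemma}
\begin{proof}
The map $\delta_\lambda$ multiplies slopes by $\lambda$, and $\tau_{mz}$ adds $z^2+z$ to $b/m^2$ in \eqref{eq:ext}. So $H$ is transitive on the external lines. A stabilizer has order $54$, hence is the normalizer of a Sylow $3$-subgroup. Thus the external lines can be identified with the points of $\RRR$.

The maps $\tau_c$ form a Sylow $2$-subgroup, and for $c\neq0$, $\tau_c$ is an elation with centre $(c)$ and axis $\ell_\infty$. Its block therefore consists of the four external lines through its centre. The claims follow by conjugation, since $H$ is transitive on the tangents and an involution is determined by its block.
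\end{proof}

An embedding of $\RRR$ in a plane is thus the same as an embedding of $\U$ in the dual plane. Recall that the dual of a desarguesian plane is desarguesian, and that $\PG(2,F)$ is self-dual for a field $F$.

We also need a known fact on $\PSL(2,q)$; see \cite{BBPR} for more precise results.

\begin{lemma}\label{lm:graph}
Let $q\equiv3\pmod 4$. Join two distinct involutions of $\PSL(2,q)$ when they commute. The resulting graph has $q(q-1)/2$ vertices, has valency $k=(q+1)/2$, and is connected.
\end{lemma}
\begin{proof}
The involutions form one class, with dihedral centralizers of order $q+1$. This gives the two numbers. An involution is represented by a pair $\pm M$ of matrices with trace $0$ and determinant $1$, and distinct involutions $\pm M$, $\pm N$ have linearly independent matrices. The traceless matrices commuting with $M$ are its multiples. So if $\pm M$ and $\pm N$ are adjacent, then $MN=-NM$ and $\tr(MN)=0$. The form $\tr(MN)$ is nondegenerate on the $3$-dimensional space of traceless matrices, hence two vertices have at most one common neighbour.

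Consequently, the $k(k-1)=(q^2-1)/4$ paths of length two from a given vertex have distinct ends. Every component therefore contains more than half of the vertices.
\end{proof}

\section{Perspective triangles in $\PG(2,8)$}\label{sec:triangles}

\begin{proposition}\label{pr:tangent}
An embedding $\psi$ of $\U$ in a desarguesian plane maps the seven external points of any tangent to collinear points.
\end{proposition}
\begin{proof}
Composing $\psi$ with an element of $H$, we may assume that the tangent is $\ell_\infty$. Let $D_i$ be the image of the point $(\gamma^i)$, with indices modulo $7$. The lines
\[e_1:y=\gamma x+1,\quad e_2:y=\gamma^2x+1,\quad e_4:y=\gamma^4x+\gamma,\quad e_6:y=\gamma^6x+\gamma\]
are external, since their values of $b/m^2$ are $\gamma^5,\gamma^3,1,\gamma^3$. The triangles with sides $e_1,e_2,e_4$ and $e_1,e_2,e_6$ have the following vertices.
\[\renewcommand{\arraystretch}{1.3}
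\begin{array}{c|ccccc}
 & e_1\cap e_2 & e_1\cap e_4 & e_2\cap e_4 & e_1\cap e_6 & e_2\cap e_6\\ \hline
(x,y) & (0,1) & (\gamma,\gamma^6) & (\gamma^2,\gamma^5) & (\gamma^5,\gamma^2) & (\gamma^3,\gamma^4)\\
x+y & 1 & \gamma^5 & \gamma^3 & \gamma^3 & \gamma^6
\end{array}\]
Let $\Delta$ be either triangle. By the last row and \eqref{eq:ext}, its vertices lie on three distinct external lines of slope $1$. The translate $\tau_1(\Delta)=\Delta+(1,1)$ has its vertices on the same three lines. Its sides are external, parallel to those of $\Delta$, and distinct from them.

Hence $\Delta$ and $\tau_1(\Delta)$ form a Desargues configuration with centre $(1)$ and axis $\ell_\infty$, and all its points and lines except the axis belong to $\U$. Their images under $\psi$ are therefore two triangles in perspective from $D_0$. By Desargues' theorem, the corresponding sides meet in collinear points. The two choices of $\Delta$ give the collinear triples
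\[D_1,D_2,D_4\qquad\text{and}\qquad D_1,D_2,D_6.\]
So $D_2,D_4,D_6$ are collinear. Applying this to the embeddings $\psi\delta_\lambda$, we find that $D_i,D_{i+2},D_{i+4}$ are collinear for every $i$. Thus all of $D_0,D_2,D_4,D_6,D_1,D_3,D_5$ lie on one line.
\end{proof}

By Lemma \ref{lm:model}, the dual statement reads as follows.

\begin{corollary}\label{co:concurrent}
An embedding of $\RRR$ in a desarguesian plane maps the seven blocks of a Sylow $2$-subgroup of $\Ree(3)$ to concurrent lines. \qed
\end{corollary}

\section{Embeddings of $\RRR$}\label{sec:R3}

Throughout this section, $\psi$ is an embedding of $\U$ in a desarguesian plane $\Pi$. We shall extend it to $\Sigma$. If the external points of a line $s$ of $\Sigma$ have collinear images, we write $\psi(s)$ for the line containing these images. In that case
\begin{equation}\label{eq:off}
\psi(P)\notin\psi(s)\quad\text{for every external point } P\notin s.
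\end{equation}
Otherwise the four external lines through $P$, each of which meets $s$ in an external point, would all be mapped to $\psi(s)$. By Proposition \ref{pr:tangent}, $\psi(s)$ is defined for all tangents $s$.

\begin{lemma}\label{lm:lift}
Let $t\in H$ be an involution with centre $A$ and axis $\ell$. There is an elation $\hat t$ of $\Pi$, with centre $\psi(A)$ and axis $\psi(\ell)$, such that $\hat t\psi=\psi t$ on $\U$.
\end{lemma}
\begin{proof}
Choose two external lines $e,f$ through $A$, and a point $P\neq A$ of $e$. The points $\psi(P)$ and $\psi(tP)$ are collinear with $\psi(A)$ and are not on $\psi(\ell)$. As $\Pi$ is desarguesian, some elation $\hat t$ with the required centre and axis maps $\psi(P)$ to $\psi(tP)$.

Call a point or line $u$ of $\U$ \textit{good} if $\hat t\psi(u)=\psi(tu)$. The point $P$, the external points of $\ell$ and the four external lines through $A$ are good. Two good lines meet in a good point. An external line through a good point off $\ell$ is good, because it has a second good point on $\ell$.

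The three external lines through $P$ other than $e$ meet $f$ in three good points, each of which is on three good lines other than $f$. With the lines through $A$, this gives $13$ good lines. Let $h$ be any other external line. At most three of the $13$ pass through $h\cap\ell$, so at least ten meet $h$ in its eight remaining points. Two of them meet $h$ in the same point, and hence $h$ is good. Thus all lines of $\U$ are good, and so are all points.
\end{proof}

\begin{proposition}\label{pr:extend}
The map $\psi$ extends to an embedding of $\Sigma$ in $\Pi$.
\end{proposition}
\begin{proof}
Let $A,B$ be distinct external points of a secant $s$. Both $t_A$ and $t_B$ interchange the two points of $s\cap\K$. So $t_At_B$ generates the pointwise stabilizer of this pair in $\PSL(2,8)$, which has order $7$. This group is conjugate to $\{\delta_\lambda\mid\lambda\in\FF^*\}$, hence is transitive on the external points of $s$. Since $\hat t_A$ and $\hat t_B$ fix the line $\psi(A)\psi(B)$, that line contains the images of all these points. Now $\psi$ is defined on all lines of $\Sigma$. It is injective on them by \eqref{eq:off}, and the relations $\hat t\psi=\psi t$ continue to hold.

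Next we show that the lines through a non-external point have concurrent images. For a point of $\K$, we may assume that it is $(\infty)$. The maps $\tau_c$ permute the vertical lines transitively, and the elations $\hat\tau_c$ fix $\psi(\ell_\infty)$ pointwise. So the images of the vertical lines all meet $\psi(\ell_\infty)$ in the same point. For the nucleus, take involutions $t,t'$ generating a dihedral subgroup of order $18$ of $\PSL(2,8)$. This subgroup is transitive on $\K$, and hence on the tangents. A common point of the axes of $\hat t$ and $\hat t'$ is fixed by both elations, so it lies on the images of all tangents.

We have extended $\psi$ to an incidence preserving map on $\Sigma$. Suppose that $P\notin s$ but $\psi(P)\in\psi(s)$. For an external point $Q\in s$ with $\psi(Q)\neq\psi(P)$ we get $\psi(PQ)=\psi(s)$, contrary to injectivity on lines. So $\psi$ preserves non-incidence, and is therefore injective on points too.
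\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:R3}]
By duality, we may work with $\U$. If $\FF\subseteq F$, the inclusions $\U\subset\Sigma\subseteq\PG(2,F)$ give an embedding $\iota$.

Conversely, any embedding $\psi:\U\to\PG(2,F)$ extends to $\Sigma$ by Proposition \ref{pr:extend}. This proves (i). After composing with an element of $\PGL(3,F)$, the extension maps the standard frame to the standard frame. Addition and multiplication of coordinates are defined by joins and intersections, so the extension is then induced by a field monomorphism $\FF\to F$. Thus $F$ contains $\FF$. Two such monomorphisms differ by a power of $x\mapsto x^2$. The corresponding collineation $\Phi:(x,y)\mapsto(x^2,y^2)$ of $\Sigma$ preserves $\U$, which proves (ii).

For (iii), we may now assume $\psi=\iota$. An automorphism of $\U$ is an embedding of $\U$ in $\Sigma$, so it extends to a collineation of $\Sigma$. This collineation is a linear one composed with a power of $\Phi$. Hence it extends to $\PG(2,F)$ if $x\mapsto x^2$ extends to an automorphism of $F$. Conversely, suppose that a collineation of $\PG(2,F)$ agrees with $\Phi$ on $\U$. It agrees with $\Phi$ on every line of $\Sigma$, hence on every point. It fixes the standard frame, and so is induced by an automorphism of $F$ extending $x\mapsto x^2$.
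\end{proof}

\begin{remark}\label{rem:field}
The condition in (iii) can fail. Let $F$ be the function field over $\FF$ of the elliptic curve $y^2+xy=x^3+\gamma$. An automorphism of $F$ inducing the squaring map on $\FF$ would make this curve isomorphic to its conjugate $y^2+xy=x^3+\gamma^2$. But their $j$-invariants are $\gamma^{-1}$ and $\gamma^{-2}$.
\end{remark}

\section{The nonexistence of embeddings for $q\geq27$}\label{sec:Rq}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $G=\Ree(q)$, and assume that $\varphi$ embeds $\Rq$ in $\Pi$. For an involution $a$, let $I(a)$ be the set of involutions in $C_G(a)$.

\medskip
\textit{Claim 1: The blocks of any Sylow $2$-subgroup $S$ of $G$ have concurrent images.}

By (R3) and Sylow's theorem, $S$ lies in a subgroup $G_0\cong\Ree(3)$. By (R1), a Sylow $3$-subgroup $Q_0$ of $G_0$ fixes a unique point $X$, which is then also fixed by $N_{G_0}(Q_0)$. This normalizer is maximal in $G_0$ by $2$-transitivity, and $G_0$ does not fix $X$, since $G_X$ is solvable. So $G_0$ acts on the orbit of $X$ as on the points of $\RRR$. Restricting $\varphi$ to this orbit and to the involutions of $G_0$ gives an embedding of $\RRR$. Its image lies in a desarguesian subplane, and Corollary \ref{co:concurrent} applies.

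\medskip
\textit{Claim 2: For each involution $a$, the lines $\varphi(c)$, $c\in I(a)$, have a common point $P_a$.}

Write $C_G(a)=\langle a\rangle\times T$, and let $J$ be the set of involutions of $T$, so that $I(a)=\{a\}\cup J\cup aJ$. For $b\in J$, consider the point $\varphi(a)\cap\varphi(b)$. By Claim 1, it lies on $\varphi(ab)$, and it is unchanged when $b$ is replaced by an element of $J$ commuting with $b$. By Lemma \ref{lm:graph}, it is independent of $b$.

\medskip
\textit{Claim 3: For each involution $b$, the blocks in $I(b)$ cover all points.}

If $b$ fixes the point $X$, then $X$ is on the block $b$. Otherwise $b$ interchanges $X$ and $b(X)$, so it centralizes the unique involution fixing both.

\medskip
Now fix $a$ and $J$ as in Claim 2. As $q>3$, the graph of Lemma \ref{lm:graph} is not complete, so there are $b,c\in J$ which do not commute. Since $a$ and $b$ belong to both $I(a)$ and $I(b)$, we have
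\[P_a=\varphi(a)\cap\varphi(b)=P_b.\]
Choose a point $X$ of the block $c$ with $\varphi(X)\neq P_a$. By Claim 3, $X$ lies on a block $d\in I(b)$. The lines $\varphi(c)$ and $\varphi(d)$ both contain $\varphi(X)$ and $P_a=P_b$, so $c=d$. Then $c$ commutes with $b$, a contradiction.
\end{proof}

\end{document}
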